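\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\begin{frontmatter}
\title{Necessary and Sufficient Conditions for\\ Discrete Directional Gabor Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Czaja, Manning, Murphy, and Stubbs obtained discrete frames of Gabor ridge functions on the unit cube of $\R^d$ from band-limited windows whose spectrum meets $[-\frac14,\frac14]$ and does not overlap its translates by the dual lattice. For their standard sampling set, we characterize the frame property for every band-limited window and every translation step. A real window generates a frame exactly when its translates have no common zero in $[-\sqrt d/2,\sqrt d/2]$. A complex window must satisfy one further explicit condition. We also go beyond band-limited windows. For $d\ge3$, a window generates frames for all sampling sets and all small translation steps if and only if it is a nonzero element of $H^{(d-1)/2}(\R)$. For $d\le2$ we find the sharp Sobolev threshold and characterize the upper frame bound by a multiplier condition.
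\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec1}

A Gabor system is built from a window $g\in L^2(\R)$ by translation and modulation. Composing its elements with the linear forms $x\mapsto u\cdot x$ produces the \emph{Gabor ridge functions}
\[
g_{m,n,u}(x)=e^{2\pi i m\,u\cdot x}g(u\cdot x-n),\qquad x\in\R^d,\ u\in S^{d-1},\ m,n\in\R,
\]
which record direction as well as position and frequency. We refer to \cite{Grochenig} for classical Gabor analysis.

In the multiscale setting, the same device leads to the ridgelets of Cand\`es \cite{Candes}. Grafakos and Sansing \cite{GS} brought it into time-frequency analysis and proved continuous and semi-discrete reproducing formulas. Christensen, Forster, and Massopust \cite{CFM} extended these formulas to general frames, and discretized the directions for systems of wavelet type. For Gabor systems, a full discretization was achieved by Czaja, Manning, Murphy, and Stubbs \cite{CMMS}, who let $mu$ run through $\Z^d$ and $n$ through $\omega\Z$. Their main result, Theorem \ref{old} below, gives a frame on the unit cube under three hypotheses on $\hat g$. To our knowledge, it has remained the best result for these systems.

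In this paper we replace those hypotheses by necessary and sufficient conditions. Our main result, Theorem \ref{main}, concerns the standard sampling set of \cite{CMMS}. It says that a band-limited window generates a frame if and only if
\[
\sum_{n\in\omega\Z}|g(s-n)|^2>0\quad\text{for } |s|\le\tfrac{\sqrt d}{2},
\]
and the sequence $(g(\frac12-n))_{n\in\omega\Z}$ is not a purely imaginary multiple of $(g(-\frac12-n))_{n\in\omega\Z}$. There is no restriction on $\omega$ or $d$. Theorems \ref{painless} and \ref{general} determine how much smoothness is needed when the window is not band-limited.

Section \ref{sec2} collects notation and known results. In Section \ref{sec3} we study the upper frame bound and identify the natural space of windows. Section \ref{sec4} settles the case of non-overlapping spectra and passes to general windows by perturbation. The main theorem is proved in Section \ref{sec5}, and Section \ref{sec6} contains examples.

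\section{Background}\label{sec2}

Throughout, $\e(t)=e^{2\pi it}$, $\hat f(\xi)=\int f(x)\e(-\xi\cdot x)\,dx$, and
\[
Q=[-\tfrac12,\tfrac12]^d,\qquad \rho=\tfrac{\sqrt d}{2},\qquad I=[-\rho,\rho],\qquad \sigma=\tfrac{d-1}{2}.
\]
Functions in $L^2(Q)$ are extended by zero. The coordinate vectors are $\mathbf e_1,\dots,\mathbf e_d$, and $u_*=(1,\dots,1)/\sqrt d$. A countable family $\{\phi_\iota\}\subset L^2(Q)$ is a \emph{frame} if
\[
A\|f\|_2^2\le\sum_\iota|\langle f,\phi_\iota\rangle|^2\le B\|f\|_2^2,\qquad f\in L^2(Q),
\]
for some $0<A\le B<\infty$. It is \emph{Bessel} if the upper estimate holds.

\begin{defn}
A \emph{sampling set} is a set $\Gamma=\{(u_k,m_k)\}_{k\in\Z^d}\subset S^{d-1}\times\R$ with $m_ku_k=k$. Thus $u_0$ is arbitrary, and $(u_k,m_k)=\pm(k/|k|,|k|)$ for $k\neq0$. We write $\Gamma_+$ when all signs are positive and $\Gamma_-$ when all are negative. For $g\in L^2(\R)$ and $\omega>0$, set
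\[
\G(g,\omega,\Gamma)=\{g_{m_k,n,u_k}|_Q:\ k\in\Z^d,\ n\in\omega\Z\}.
\]
\end{defn}

The set $\Gamma_+$ is the one constructed explicitly in \cite{CMMS}, and we call it \emph{standard}. The following is the main theorem of that paper.

\begin{thm}[\cite{CMMS}]\label{old}
Assume that $g\in L^2(\R)$, that $\hat g$ has compact support, that $\hat g$ is nonzero on a subset of $[-\frac14,\frac14]$ of positive measure, and that
\begin{equation}\label{P}
\hat g(\gamma)\hat g(\gamma+j/\omega)=0\quad\text{a.e., for every } j\in\Z\setminus\{0\}.
\end{equation}
Then $\G(g,\omega,\Gamma)$ is a frame for every sampling set $\Gamma$.
\end{thm}

For $f\in L^2(Q)$, the Radon transform $R_uf(s)=\int_{u\cdot x=s}f$ belongs to $L^2(I)$, and the Fourier slice theorem gives $\widehat{R_uf}(r)=\hat f(ru)$. Let $h$ be a locally square integrable function on $\R$ with values in $\mathbb C$ or $\ell^2$. We denote either norm by $|\cdot|$. Define
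\[
T_hf(k)=\int_Qf(x)h(u_k\cdot x)\e(-k\cdot x)\,dx=\widehat{hR_{u_k}f}(m_k),\qquad k\in\Z^d,
\]
and $\|T_hf\|^2=\sum_k|T_hf(k)|^2$. The operator $T_h$ depends only on $h|_I$, and $T_1$ is unitary. We always associate with $g$ the vector-valued function
\[
G(s)=\big(\overline{g(s-n)}\big)_{n\in\omega\Z},\qquad\text{so that}\qquad \|T_Gf\|^2=\sum_{k,n}|\langle f,g_{m_k,n,u_k}\rangle|^2 .
\]

The next lemma is a variant of the periodization argument in \cite{CMMS}.

\begin{lem}\label{period}
Let $E\subset\{\hat g\ne0\}$ be measurable, with $\hat g=0$ a.e.\ on $E+j/\omega$ for all integers $j\neq0$. Then
\[
\|T_Gf\|^2\ge\frac1\omega\int_E|\hat g(\gamma)|^2\sum_k|\hat f(k+\gamma u_k)|^2\,d\gamma .
\]
If \eqref{P} holds and $E=\{\hat g\neq0\}$, this is an equality.
\end{lem}

\begin{proof}
The function $\Phi(\gamma)=\hat f(k+\gamma u_k)\overline{\hat g(\gamma)}$ is integrable, and $\langle f,g_{m_k,n,u_k}\rangle=\int\Phi(\gamma)\e(n\gamma)\,d\gamma$. By Parseval's identity,
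\[
\sum_n|\langle f,g_{m_k,n,u_k}\rangle|^2=\frac1\omega\int_0^{1/\omega}\Big|\sum_j\Phi(\gamma+j/\omega)\Big|^2d\gamma .
\]
If $\gamma+j/\omega\in E$, all other terms of the inner sum vanish. Now sum over $k$.
\end{proof}

We use the Sobolev norms $\|\psi\|_{H^\alpha}^2=\int(1+\gamma^2)^\alpha|\hat\psi(\gamma)|^2d\gamma$, and $H^\alpha(I)$ is the space of restrictions to $I$. An exponent $\alpha$ is \emph{admissible} if $\alpha\ge\sigma$ and $\alpha>\frac12$. In particular, $\sigma$ is admissible when $d\ge3$. For admissible $\alpha$, the space $H^\alpha(I)$ embeds in $C(I)$, polynomials are dense in it, and
\begin{equation}\label{sob}
\begin{gathered}
\|\psi h\|_{H^\sigma}\lesssim\|\psi\|_{H^\sigma}\|h\|_{H^\alpha},\\
\sum_{n\in\omega\Z}\|\zeta\, g(\cdot-n)\|_{H^\alpha}^2\lesssim(1+\omega^{-1})\|g\|_{H^\alpha}^2
\end{gathered}
\end{equation}
for fixed $\zeta\in C_c^\infty(\R)$. The first inequality is the usual Sobolev multiplication theorem. The second follows from the Leibniz rule for integer orders and then by interpolation.

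Finally, we need the H-measures, or microlocal defect measures, of Tartar and G\'erard.

\begin{thm}[\cite{Tartar,Gerard}]\label{H}
Let $U_\nu\to0$ weakly in $L^2(\R^d;\mathbb C^N)$. There are a subsequence and a positive semidefinite Hermitian matrix $(\mu^{ab})$ of Radon measures on $\R^d\times S^{d-1}$ such that, for all $\varphi,\varphi'\in C_c(\R^d)$ and $\chi\in C(S^{d-1})$,
\[
\lim_\nu\int\chi(\xi/|\xi|)\,\widehat{\varphi U^a_\nu}(\xi)\,\overline{\widehat{\varphi'U^b_\nu}(\xi)}\,d\xi=\int\varphi(x)\overline{\varphi'(x)}\chi(u)\,d\mu^{ab}(x,u).
\]
\end{thm}

\section{Finding a Space of Windows}\label{sec3}

We first show that the upper frame bound forces the window to be smooth.

\begin{prop}\label{nec1}
Let $g\in L^2(\R)$, and assume that $\omega<\sqrt d$ or that \eqref{P} holds. If both systems $\G(g,\omega,\Gamma_\pm)$ are Bessel, then $g\in H^\sigma$. For real $g$, it suffices that $\G(g,\omega,\Gamma)$ be Bessel for one $\Gamma$.
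\end{prop}

\begin{proof}
We may assume $d\ge2$. For small $\delta>0$, choose a radial $f\in C_c^\infty(B_\delta(0))$ with $|\hat f(\xi)|\ge1$ for $|\xi|\le\sqrt d$. The function $\psi=R_uf$ does not depend on $u$. We claim that there is a nonempty symmetric open set $U\subset S^{d-1}$ such that the Bessel property for $\Gamma$ implies
\begin{equation}\label{count}
\int|\hat g(\gamma)|^2N_\Gamma(\gamma)\,d\gamma<\infty,\qquad N_\Gamma(\gamma)=\#\{k:u_k\in U,\ |m_k+\gamma|\le\sqrt d\}.
\end{equation}
Under \eqref{P}, this follows from Lemma \ref{period}, with $U=S^{d-1}$.

Suppose $\omega<\sqrt d$. Take $(1-2\delta)\sqrt d>\omega$ and $Q'=(1-2\delta)Q$. For $y\in Q'$, the translate $f(\cdot-y)$ lies in $L^2(Q)$, and
\[
|\langle f(\cdot-y),g_{m,n,u}\rangle|=|\Psi_m(n-u\cdot y)|,\qquad \Psi_m(t)=\int\hat\psi(m+\gamma)\overline{\hat g(\gamma)}\e(t\gamma)\,d\gamma .
\]
Let $U$ be a small symmetric neighborhood of $\{\pm u_*\}$. For $u\in U$ and $|t|\le\omega/2$, the cube $Q'$ contains a ball of fixed radius about $tu$. Its section $\{u\cdot y=t\}$ therefore has measure at least some $c>0$. Hence
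\[
\int_{Q'}\sum_{n}|\Psi_m(n-u\cdot y)|^2dy\ge c\|\Psi_m\|_2^2\ge c\int_{|m+\gamma|\le\sqrt d}|\hat g(\gamma)|^2d\gamma .
\]
Integrating the Bessel inequality over $y\in Q'$ proves \eqref{count}.

Both $N_{\Gamma_+}(\gamma)+N_{\Gamma_-}(\gamma)$ and $N_\Gamma(\gamma)+N_\Gamma(-\gamma)$ are at least the number of $k\ne0$ with $k/|k|\in U$ and $\big||k|-|\gamma|\big|\le\sqrt d$. By comparing volumes, this number is $\gtrsim|\gamma|^{d-1}$ for large $|\gamma|$. Both assertions follow, since $|\hat g|$ is even when $g$ is real.
\end{proof}

The number $\sqrt d$ cannot be increased. For larger $\omega$, the system does not depend on the values of $g$ in the gaps of $I+\omega\Z$.

A finer necessary condition involves multipliers. Let $\|h\|_\M$ be the least $M\in[0,\infty]$ such that
\[
\|\psi h\|_{H^\sigma}\le M\|\psi\|_{H^\sigma}\qquad\text{for all }\psi\in C_c^\infty(-\rho-1,\rho+1).
\]

\begin{prop}\label{nec2}
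If $\omega<1$ and both systems $\G(g,\omega,\Gamma_\pm)$ are Bessel, then $\|G\|_\M<\infty$.
\end{prop}

\begin{proof}
Let $\phi\in L^2(\R)$ be supported in $[-a,a]$, $a<\frac12$, with even and odd parts $\phi_e,\phi_o$. Define $F_0,\dots,F_d$ by
\[
\hat F_0(\xi)=\hat\phi_e(|\xi|),\qquad \hat F_p(\xi)=\hat\phi_o(|\xi|)\,\xi_p/|\xi|\quad(1\le p\le d).
\]
These functions extend to entire functions on $\mathbb C^d$. They are $O((1+|z|)e^{2\pi a|\operatorname{Im}z|})$, because $|\operatorname{Im}\sqrt{z\cdot z}|\le|\operatorname{Im}z|$. By the Paley--Wiener--Schwartz theorem, each $F_p$ is a distribution supported in the interior of $Q$. Thus $\sum_k|\hat F_p(k)|^2=\|\hat F_p\|_2^2$, where both sides may be infinite. Summing over $p$ gives
\begin{equation}\label{radial}
\sum_k\sum_\pm|\hat\phi(\pm|k|)|^2=2\sum_{p=0}^d\|\hat F_p\|_2^2=|S^{d-1}|\int_\R|\hat\phi(r)|^2|r|^{2\sigma}dr .
\end{equation}
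The last integral is comparable to $\|\phi\|_{H^\sigma}^2$, since $\|\hat\phi\|_\infty\le\|\phi\|_2$ implies $\int_{|r|\le1/4}|\hat\phi|^2\le\frac12\|\hat\phi\|_2^2$.

Now let $\psi\in C_c^\infty(-\frac12,\frac12)$, and form the functions $F_p$ from $\psi$. The slice theorem gives $\psi=R_uF_0+\sum_{p\ge1}(u\cdot\mathbf e_p)R_uF_p$ for every $u$. Consequently
\[
|\widehat{\psi G}(m_k)|^2\le2\sum_{p=0}^d|T_GF_p(k)|^2 .
\]
Sum over $k$ and over $\Gamma_\pm$, and apply \eqref{radial} to $\psi$ and to each component of $\psi G$. This yields $\|\psi G\|_{H^\sigma}\lesssim\|\psi\|_{H^\sigma}$. Translation by $n\in\omega\Z$ permutes the components of $G$, so the same estimate holds on each interval $n+(-\frac12,\frac12)$. These intervals cover $\R$, and a partition of unity finishes the proof.
\end{proof}

The converse holds for every sampling set. The operator $T_h$ is a discrete relative of the pseudodifferential operators with symbols homogeneous of degree zero. For those, Stefanov \cite{Stefanov} proved $L^2$ bounds under a Besov condition of the same order $(d-1)/2$.

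\begin{thm}\label{upper}
For every $\Gamma$ and every $h$, we have $\|T_h\|\le C_d\|h\|_\M$.
\end{thm}

\begin{proof}
Let $M=\|h\|_\M<\infty$. Multiply $h$ by a fixed cutoff in $C_c^\infty(-\rho-1,\rho+1)$ that equals $1$ on $I$. This does not change $T_h$. Now $\|h\|_{H^\sigma}\lesssim M$, and the functions $h_b(s)=(-2\pi is)^bh(s)$, $0\le b\le d$, satisfy
\begin{equation}\label{mult}
\|\psi h_b\|_{H^\sigma}\lesssim M\|\psi\|_{H^\sigma}\quad(\psi\in H^\sigma),\qquad \|h_b\|_\infty\lesssim M .
\end{equation}
To obtain the second bound, apply the first to $\psi(s)\e(Ns)$, divide by $N^\sigma$, and let $N\to\infty$. If $d=1$, then $u_k=\pm1$, and Parseval's identity gives $\|T_h\|^2\le2\|h\|_\infty^2$. So let $d\ge2$, which means $\sigma\ge\frac12$. The terms with $|k|<2$ are controlled by $\|h\|_\infty$.

Fix $\beta\in C_c^\infty(\R)$ with $0\le\beta\le1$ and $\beta=1$ on $[-4,4]$. For $l\ge1$ and $(u,m)\in\R^d\times\R$, put
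\[
N_l(u,m)=\int\beta(2^{-l}r)\hat f(ru)\hat h(m-r)\,dr .
\]
For $2^l\le|k|<2^{l+1}$, write
\[
T_hf(k)=\int\hat f(ru_k)\hat h(m_k-r)\,dr=N_l(u_k,m_k)+E(k).
\]
We estimate both parts using the local Sobolev inequality
\begin{equation}\label{local}
|F(\xi)|^2\lesssim\sum_{|a|\le d}\int_{B_1(\xi)}|\partial^aF|^2 .
\end{equation}

In the integral defining $E(k)$ we have $|r|\ge2|k|$, so $|r|\le2|m_k-r|$. The Cauchy--Schwarz inequality gives
\[
\sum_{|k|\ge2}|E(k)|^2\le2\|h\|_{H^{1/2}}^2\sum_{|k|\ge2}\int_{|r|\ge2|k|}|\hat f(ru_k)|^2\frac{dr}{|r|}=2\|h\|_{H^{1/2}}^2\int|\hat f|^2d\lambda,
\]
where the equality defines a measure $\lambda$ on $\R^d$. Suppose that $k$ contributes to $\lambda(B_1(\xi))$. Then $|\xi|\ge3$, the point $k$ lies within distance $1$ of the segment $[-\xi,\xi]$, and its contribution is $O(1/|\xi|)$. There are $O(|\xi|)$ such $k$, so $\lambda(B_1(\xi))\lesssim1$. By \eqref{local},
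\[
\int|\hat f|^2d\lambda\lesssim\sum_{|a|\le d}\|\partial^a\hat f\|_2^2\lesssim\|f\|_2^2 .
\]

Next, apply \eqref{local} at the points $k$ to the two functions $\xi\mapsto N_l(\pm\xi/|\xi|,\pm|\xi|)$. On $B_1(k)$, the derivatives of positive order of $\xi/|\xi|$ are $O(2^{-l})$, and those of $|\xi|$ are $O(1)$. Put $f_a=(-2\pi ix)^af$, and let $P_{l,p}$ be the Fourier multiplier with symbol $(2^{-l}r)^p\beta(2^{-l}r)$. For $u\in S^{d-1}$,
\[
2^{-l|a|}\partial_u^a\partial_m^bN_l(u,m)=\big(h_bP_{l,|a|}R_uf_a\big)^\wedge(m).
\]
With $A_l=\{m\in\R:2^{l-1}\le|m|\le2^{l+2}\}$, polar coordinates therefore give
\begin{multline}\label{near}
\sum_l\sum_{2^l\le|k|<2^{l+1}}|N_l(u_k,m_k)|^2\\
\lesssim\sum_{|a|+b\le d}\int_{S^{d-1}}\sum_l\int_{A_l}\big|\big(h_bP_{l,|a|}R_uf_a\big)^\wedge(m)\big|^2|m|^{2\sigma}dm\,du .
\end{multline}
We claim that
\[
\sum_l\int_{A_l}|(h_bP_{l,p}\psi)^\wedge(m)|^2|m|^{2\sigma}dm\lesssim M^2\|\psi\|_{H^\sigma}^2,\qquad 0\le p\le d .
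\]
For $p\ge1$ this follows from \eqref{mult}, since the squares of the symbols of $P_{l,p}$ have bounded sum over $l$. For $p=0$, write $P_{l,0}\psi=\psi-(\psi-P_{l,0}\psi)$. The first term contributes $\lesssim\|h_b\psi\|_{H^\sigma}^2$, because the $A_l$ have bounded overlap. Since $\sigma>0$, the second contributes
\[
\lesssim\|h_b\|_\infty^2\sum_l2^{2l\sigma}\int_{|r|\ge2^{l+2}}|\hat\psi(r)|^2dr\lesssim M^2\|\psi\|_{H^\sigma}^2 .
\]
This proves the claim. Finally,
\begin{align*}
\int_{S^{d-1}}\|R_uf_a\|_{H^\sigma}^2du&=\int_{S^{d-1}}\int_\R(1+r^2)^\sigma|\hat f_a(ru)|^2dr\,du\\
&\lesssim\|\hat f_a\|_\infty^2+\|\hat f_a\|_2^2\lesssim\|f\|_2^2,
\end{align*}
so \eqref{near} is $\lesssim M^2\|f\|_2^2$.
\end{proof}

Together with \eqref{sob}, the theorem gives, for admissible $\alpha$ and uniformly in $\Gamma$,
\begin{equation}\label{cont}
\|T_h\|\lesssim\|h\|_{H^\alpha(I)},\qquad \|T_G\|^2\lesssim\|G\|^2_{H^\alpha(I)}\lesssim(1+\omega^{-1})\|g\|_{H^\alpha}^2 .
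\end{equation}
We have thus proved the following.

\begin{cor}\label{bessel}
Let $g\in L^2(\R)$. If $\omega<1$, then $\G(g,\omega,\Gamma)$ is Bessel for every $\Gamma$ if and only if $\|G\|_\M<\infty$. If $d\ge3$ and $\omega<\sqrt d$, it is Bessel for every $\Gamma$ if and only if $g\in H^{(d-1)/2}$.
\end{cor}

\section{An Elementary Case and Its Perturbations}\label{sec4}

In \cite{CMMS}, the lower frame bound comes from a Kadec-type theorem for the sets $\{k+\gamma u_k\}_k$ with $\gamma$ small. After integration in $\gamma$, no smallness is needed.

\begin{lem}\label{average}
For every $E\subset\R$ of positive measure there is $c_E>0$ such that, for all $\Gamma$ and all $f\in L^2(Q)$,
\[
\int_E\sum_k|\hat f(k+\gamma u_k)|^2d\gamma\ge c_E\|f\|_2^2 .
\]
\end{lem}

\begin{proof}
We may assume that $E$ is bounded. The functions $h(s)=\int_Ea(\gamma)\e(-\gamma s)\,d\gamma$, $a\in L^2(E)$, are dense in $H^d(I)$. Indeed, a functional annihilating them is a distribution supported in $I$ whose Fourier transform is entire and vanishes a.e.\ on $E$. By \eqref{cont}, we can choose $a$, independently of $\Gamma$, so that $\|T_h-T_1\|\le\frac12$. Since $T_hf(k)=\int_Ea(\gamma)\hat f(k+\gamma u_k)\,d\gamma$, we get
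\[
\tfrac14\|f\|_2^2\le\|T_hf\|^2\le\|a\|_2^2\int_E\sum_k|\hat f(k+\gamma u_k)|^2d\gamma .\qedhere
\]
\end{proof}

The next result already contains Theorem \ref{old}.

\begin{thm}\label{painless}
Let $g\in L^2(\R)$ satisfy \eqref{P}. Then $\G(g,\omega,\Gamma)$ is a frame for every $\Gamma$ if and only if $g\in H^{(d-1)/2}$ and $g\ne0$. In that case $C_d\,\omega^{-1}\|g\|_{H^\sigma}^2$ is an upper frame bound.
\end{thm}

\begin{proof}
Necessity follows from Proposition \ref{nec1}. For the converse, use the equality in Lemma \ref{period}. The lower bound is Lemma \ref{average}, applied to a set on which $|\hat g|$ is bounded below. For the upper bound, note that $h(s)=\e(-\gamma s)$ has $\|h\|_\M^2\lesssim(1+\gamma^2)^\sigma$. Theorem \ref{upper} then gives $\sum_k|\hat f(k+\gamma u_k)|^2\lesssim(1+\gamma^2)^\sigma\|f\|_2^2$.
\end{proof}

We now drop all three hypotheses of Theorem \ref{old}.

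\begin{thm}\label{general}
Let $\alpha$ be admissible.
\begin{enumerate}
\item[(a)] For each nonzero $g\in H^\alpha$ there is $\omega_0>0$ such that $\G(g,\omega,\Gamma)$ is a frame for all $\omega\le\omega_0$ and all $\Gamma$. Both frame bounds are comparable to $1/\omega$.
\item[(b)] For each $\omega>0$, the windows that generate frames for all $\Gamma$ include a dense open subset of $H^\alpha$.
\end{enumerate}
In particular, for $d\ge3$, a window $g\in L^2(\R)$ generates frames for all $\Gamma$ and all sufficiently small $\omega$ if and only if $g\in H^{(d-1)/2}$ and $g\neq0$.
\end{thm}

\begin{proof}
(a) Fix a bounded set $E$ of positive measure on which $|\hat g|$ is bounded below, and put $\hat g_R=\hat g\,\mathbf 1_{[-R,R]}$. Suppose $E\subset[-R,R]$ and $\omega\le\min(1,1/(2R))$. Then $g_R$ satisfies \eqref{P}. Lemmas \ref{period} and \ref{average} for $g_R$, and \eqref{cont} for $g-g_R$, give
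\[
\omega^{1/2}\|T_Gf\|\ge\big(c-C\|g-g_R\|_{H^\alpha}\big)\|f\|_2,
\]
with $c,C>0$ independent of $R$, $\omega$, and $\Gamma$. Take $R$ large. The upper bound is \eqref{cont}.

(b) By \eqref{cont}, the windows with a positive lower frame bound independent of $\Gamma$ form an open set. Given $g\ne0$, choose $E\subset\{\hat g\ne0\}$ of positive measure inside an interval of length $1/\omega$. Redefine $\hat g$ to be zero on $\bigcup_{j\ne0}(E+j/\omega)$. The new window lies in this open set, by Lemmas \ref{period} and \ref{average}. It tends to $g$ in $H^\alpha$ as $|E|\to0$, because the periodization of $(1+\gamma^2)^\alpha|\hat g(\gamma)|^2$ is integrable over a period.

The last assertion follows from (a) and Proposition \ref{nec1}.
\end{proof}

The range of $\alpha$ in (a) is sharp in every dimension. For $d\le2$, take $g\in H^{1/2}$ that is essentially unbounded near $0$. Then $\|G\|_\M=\infty$ by \eqref{mult}, and Proposition \ref{nec2} applies.

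\section{Necessary and Sufficient Conditions for a Discrete System}\label{sec5}

In this section $\omega>0$ is arbitrary, $\Gamma=\Gamma_+$, and $g\in H^\alpha$ for an admissible $\alpha$. We first show that the translates of a band-limited window are complete on $I$ up to a finite defect. The lower frame bound will then follow from a compactness--uniqueness argument of the kind familiar in control theory.

\begin{defn}
Let $W=W(g,\omega)$ be the space of complex Borel measures $\lambda$ on $I$ such that $\int\overline{g(s-n)}\,d\lambda(s)=0$ for all $n\in\omega\Z$.
\end{defn}

\begin{lem}\label{finite}
If $g\ne0$ and $\hat g$ has compact support, then $\dim W<\infty$.
\end{lem}

\begin{proof}
Put $b=1/\omega$, and let $\hat g$ be supported in $[\gamma_0,\gamma_0+Nb)$. Periodizing as in Lemma \ref{period}, we see that each $\lambda\in W$ satisfies
\[
\sum_{j=0}^{N-1}\hat\lambda(\theta+jb)\overline{\hat g(\theta+jb)}=0\qquad\text{for a.e. }\theta\in[\gamma_0,\gamma_0+b).
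\]
Let $W'\ne\{0\}$ be a finite-dimensional subspace of $W$, and let $\ell_\theta$ be the functional $\lambda\mapsto\hat\lambda(\theta)$ on $W'$. It is an entire function of $\theta$. The functionals $\ell_\theta,\dots,\ell_{\theta+(N-1)b}$ are dependent for $\theta$ in a set of positive measure. By analyticity of minors, they are dependent for all $\theta$.

Let $r<N$ be the least integer for which $\ell_\theta,\dots,\ell_{\theta+rb}$ are dependent for all $\theta$. The first $r$ of them are independent outside a countable set $Z$. If $\theta\notin Z+b\Z$, induction shows that these $r$ functionals span all $\ell_{\theta+jb}$, $j\ge0$.

Choose $L$ real numbers $\theta\notin Z+b\Z$ that are distinct modulo $b$. If $\dim W'>rL$, some nonzero $\lambda\in W'$ has $\hat\lambda(\theta+jb)=0$ for all these $\theta$ and all $j\ge0$. Then $\hat\lambda$ has at least $Lt/b-O(1)$ zeros in $|z|\le t$. But $|\hat\lambda(z)|\le\|\lambda\|e^{2\pi\rho|z|}$, so Jensen's formula allows at most $C\rho t+O(1)$ zeros, with $C$ absolute. Fixing $L>C\rho b$, we obtain $\dim W'\le NL$ for every $W'$.
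\end{proof}

\begin{lem}\label{inj}
If $\dim W<\infty$, then $T_G$ is injective.
\end{lem}

\begin{proof}
Let $T_Gf=0$, $v\in\Z^d\setminus\{0\}$, and $u=v/|v|$. The equations $T_Gf(qv)=0$, $q=1,2,\dots$, say that the measures $R_uf(s)\e(-q|v|s)\,ds$ belong to $W$. They are therefore dependent. A nonzero trigonometric polynomial has finitely many zeros in $I$, so $R_uf=0$. Thus $\hat f$ vanishes on all rational lines through the origin, and $f=0$.
\end{proof}

For the next two lemmas, suppose that $f_\nu\in L^2(Q)$, $\|f_\nu\|_2=1$, and $f_\nu\to0$ weakly. Let $\J=\{-1,0,1\}^d$. Apply Theorem \ref{H} to $U_\nu=(f_\nu(\cdot+j))_{j\in\J}$, pass to the subsequence, and write $\mu_j=\mu^{0j}$. The measure $\mu_j$ is supported in $\{(x,u):x\in Q,\ x+j\in Q\}$. Positive semidefiniteness gives $\mu_0\ge0$ and $\mu_j\ll\mu_0$. Since the cubes $Q-j$ have disjoint interiors,
\begin{equation}\label{mass}
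\mu_0(Q\times S^{d-1})=1,\qquad \mu_j(Q\times S^{d-1})=0\quad(j\ne0).
\end{equation}

\begin{lem}\label{relation}
If $\|T_Gf_\nu\|\to0$, then $\sum_{j\in\J}g(u\cdot(x+j)-n)\,\mu_j=0$ for every $n\in\omega\Z$.
\end{lem}

\begin{proof}
Let $\chi\in C^\infty(S^{d-1})$, and let $a$ be smooth on $\R^d$ with $a(\xi)=\chi(\xi/|\xi|)$ for $|\xi|\ge1$. Away from $0$, the distribution $K=\check a$ is a function of size $O(|x|^{-d-1})$. For $F,F'\in L^2(Q)$, Poisson summation gives
\begin{multline*}
\sum_ka(k)\hat F(k)\overline{\hat F'(k)}=\sum_{j\in\J}\int a\,\hat F\,\overline{\widehat{F'(\cdot+j)}}\,d\xi\\
+\int_Q\int_Q\sum_{j\in\Z^d\setminus\J}K(x-y-j)F(y)\overline{F'(x)}\,dy\,dx .
\end{multline*}
This holds first for smooth functions supported in $Q$, and then in general by continuity. The last kernel is bounded on $Q\times Q$, so it defines a compact operator.

Take $F=\varphi f_\nu$ and $F'=\varphi'f_\nu$, with $\varphi,\varphi'$ continuous. The last term tends to zero. Also $\hat F$ and $\hat F'$ tend to zero pointwise and boundedly, so the values of $a$ on the unit ball do not affect the limit. Hence
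\[
\lim_\nu\sum_k\chi(u_k)\widehat{\varphi f_\nu}(k)\overline{\widehat{\varphi'f_\nu}(k)}=\sum_{j\in\J}\int\varphi(x)\overline{\varphi'(x+j)}\chi(u)\,d\mu_j .
\]
If $h$ is a scalar polynomial, then $h(u\cdot x)$ is a finite sum of products $\chi_q(u)\varphi_q(x)$ of polynomials. It follows that
\[
\lim_\nu\sum_k\chi(u_k)\widehat{\varphi f_\nu}(k)\overline{T_hf_\nu(k)}=\sum_{j\in\J}\int\varphi(x)\chi(u)\overline{h(u\cdot(x+j))}\,d\mu_j .
\]
By \eqref{cont} and density, this extends to $h\in H^\alpha(I)$. For $h=\overline{g(\cdot-n)}$ the left side is zero. The products $\varphi\chi$ span a dense subspace of $C(Q\times S^{d-1})$, so the lemma follows.
\end{proof}

The measures $\mu_j$ with $j\neq0$ describe the interaction between opposite faces, edges, and corners of the cube. They have a property of F.~and M.~Riesz type, which we prove by the classical method of peak functions.

\begin{lem}\label{riesz}
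For $j\in\J\setminus\{0\}$ and $c\in\R$, the set $\{(x,u):u\cdot j=c,\ u\ne\pm j\}$ is $|\mu_j|$-null.
\end{lem}

\begin{proof}
The set is empty if $d=1$, so let $d\ge2$. It suffices to show that $\{u\cdot j=c,\ u\neq\pm\mathbf e_p\}$ is null for each $p$ with $j_p\ne0$. Fix such a $p$, and let $u'$ be $u$ with its $p$th coordinate deleted. On $S^{d-1}\setminus\{\pm\mathbf e_p\}$, use the coordinates
\[
t=j_p(u\cdot\mathbf e_p)/|u'|\in\R,\qquad v=u'/|u'|\in S^{d-2}.
\]
For real continuous functions $\tau,\eta$ on $S^{d-2}$ and $N>0$, put
\[
\chi_N(u)=\frac{\eta(v)}{1+iN(t-\tau(v))},\qquad \chi_N(\pm\mathbf e_p)=0 .
\]
This function is continuous on the sphere. For fixed $\xi'\ne0$, the function $\xi_p\mapsto\chi_N(\xi/|\xi|)$ is the Fourier transform of a one-sided exponential supported in $\{j_px_p\ge0\}$. The corresponding Fourier multiplier therefore preserves the property of being supported in $\{j_px_p\ge-\frac12\}$.

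The function $\varphi f_\nu$ has this property, while $f_\nu(\cdot+j)$ is supported in $\{j_px_p\le-\frac12\}$. By Plancherel's theorem, $\int\varphi\chi_N\,d\mu_j=0$. Letting $N\to\infty$ gives
\[
\int_{\{t=\tau(v)\}}\varphi(x)\eta(v)\,d\mu_j=0 .
\]
The graph $\{t=\tau(v)\}$ is compact and is parametrized by $(x,v)$. Since $\varphi$ and $\eta$ are arbitrary, it is $|\mu_j|$-null.

Finally, $u\cdot j=c$ implies $(t+a)^2=c^2(1+t^2)$, where $a=v\cdot j'$. If $c^2\neq1$, the quadratic formula places all real solutions on two continuous graphs. If $c^2=1$, then $a\neq0$ and $t=(1-a^2)/(2a)$. These solutions lie on the graphs of the continuous functions $a(1-a^2)/(2\max(a^2,1/q))$, $q=1,2,\dots$.
\end{proof}

For the necessity of our conditions, we test the frame inequality in the interior of the cube and at two opposite faces. Write $x=(x_1,x')$ and $Q_1=[-\frac12,\frac12]^{d-1}$.

\begin{lem}\label{test}
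Suppose that $\|T_Gf\|^2\ge A\|f\|_2^2$ on $L^2(Q)$. Then $|G|^2\ge A$ on $I$. Moreover, let $\eta=0$, or let $\eta=1$ and $d\ge2$, and put $u(t)=(t\mathbf e_1+\eta\mathbf e_2)/\sqrt{t^2+\eta^2}$. Then, for all $\psi_\pm\in L^2(\R_\pm)$,
\begin{equation}\label{face}
A\sum_\pm\|\psi_\pm\|_2^2\le\int_\R\int_{Q_1}\Big|\sum_\pm G\big(u(t)\cdot(\mp\tfrac12,x')\big)\hat\psi_\pm(t)\Big|^2dx'\,dt .
\end{equation}
\end{lem}

\begin{proof}
We compute $\lim\|T_hf_\nu\|^2$ for two bounded sequences. By \eqref{cont} and density, it suffices to do so for polynomials $h$, for which $h(u\cdot x)=\sum_q\chi_q(u)\varphi_q(x)$.

First let $f_\nu=\varphi(x)\e(k_\nu\cdot x)$, where $\varphi\in L^2(Q)$ and $k_\nu=(\nu,\dots,\nu)$. By dominated convergence, the sequence $k\mapsto T_hf_\nu(k_\nu+k)$ converges in $\ell^2$ to $\sum_q\chi_q(u_*)\widehat{\varphi_q\varphi}(k)$. Thus $\|T_hf_\nu\|^2\to\int_Q|\varphi(x)|^2|h(u_*\cdot x)|^2dx$. Since $u_*\cdot Q=I$ and $G$ is continuous, the first assertion follows.

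For \eqref{face}, we may assume $\psi_\pm\in C_c^\infty(\R_\pm)$, where the half-lines are open. On $Q$, put
\[
f_\nu(x)=\nu^{1/2}\e(\eta\nu x_2)\sum_\pm\psi_\pm\big(\nu(x_1\pm\tfrac12)\big).
\]
For large integers $\nu$ we have $\|f_\nu\|_2^2=\sum_\pm\|\psi_\pm\|_2^2$. In the two terms of $\varphi_qf_\nu$, we may replace $\varphi_q(x)$ by $\varphi_q(\mp\frac12,x')$, with an error $o(1)$ in $L^2$. Let $c_q^\pm(k')$ be the Fourier coefficients of these functions on $Q_1$. Up to $o(1)$ in $\ell^2$, the value of $T_hf_\nu$ at $k=(k_1,k')+\eta\nu\mathbf e_2$ is then
\[
(-1)^{k_1}\nu^{-1/2}\sum_q\sum_\pm\chi_q(u_k)\,c_q^\pm(k')\,\hat\psi_\pm(k_1/\nu).
\]
For large $N$, the indices with $|k'|>N$ or $|k_1|<\nu/N$ contribute arbitrarily little as $\nu\to\infty$. On the remaining indices, $u_k-u(k_1/\nu)\to0$ uniformly. We may therefore replace $u_k$ by $u(k_1/\nu)$. Parseval's identity in $k'$ and convergence of the Riemann sums in $k_1$ now give the right side of \eqref{face}, with $h$ in place of $G$.
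\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $d\ge1$ and $\omega>0$, and let $g\in L^2(\R)$ have compactly supported Fourier transform. Then $\G(g,\omega,\Gamma_+)$ is a frame for $L^2(Q)$ if and only if both of the following hold:
\begin{enumerate}
\item[(i)] $\sum_{n\in\omega\Z}|g(s-n)|^2>0$ whenever $|s|\le\sqrt d/2$;
\item[(ii)] there is no $\tau\in\R$ such that $g(\frac12-n)=i\tau\,g(-\frac12-n)$ for all $n\in\omega\Z$.
\end{enumerate}
More generally, this equivalence holds whenever $g\in H^\alpha$ for an admissible $\alpha$ and $\dim W<\infty$.
\end{thm}

\begin{proof}
The case $g=0$ is trivial, so by Lemma \ref{finite} it suffices to prove the general statement. The upper frame bound is \eqref{cont}.

\emph{Sufficiency.} Assume (i) and (ii), and suppose that the lower bound fails. Then there are unit vectors $f_\nu$ with $\|T_Gf_\nu\|\to0$. By Lemma \ref{inj}, they converge weakly to zero. Form the measures $\mu_j$, and write $\mu_j=w_j\mu_0$ with $w_0=1$.

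Let $\Sigma$ be the union of the supports of the finitely supported members of $W$. It is finite, because $\dim W<\infty$. Put $D=(\Sigma-\Sigma)\cup\{-1,0,1\}$. By Lemmas \ref{relation} and \ref{riesz}, the following hold at $\mu_0$-almost every point $(x,u)$:
\begin{enumerate}
\item[(A)] $x+j\in Q$ whenever $w_j\neq0$, and $\lambda=\sum_j\overline{w_j}\,\delta_{u\cdot(x+j)}$ belongs to $W$;
\item[(B)] if $j\ne0$ and $w_j\neq0$, then $u=\pm j$ or $u\cdot j\notin D$.
\end{enumerate}
At such a point, suppose that $u\cdot j\notin D$ for all $j\ne0$ with $w_j\ne0$. Then $\lambda(\{u\cdot x\})=1$, so $u\cdot x\in\Sigma$. None of the other points $u\cdot x+u\cdot j$ with $w_j\ne0$ can then lie in $\Sigma$. Since $\lambda$ is supported in $\Sigma$, we get $\lambda=\delta_{u\cdot x}$. This means $G(u\cdot x)=0$, contrary to (i).

Hence $u=\pm j$ for some $j\neq0$ with $w_j\ne0$. Such a $j$ is one of the vectors $\pm\mathbf e_p$, and $x$ lies on the face $X_j=\{x\in Q:x\cdot j=-\frac12\}$. So $\mu_0$ is carried by the $2d$ sets $X_j\times\{j,-j\}$.

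Fix one such $j$. Almost everywhere, $u$ is a signed coordinate vector, so $u\cdot\J\subset D$. By (B), the measure $\mu_j$ is carried by $X_j\times\{j,-j\}$. On this set only $w_0$ and $w_j$ can be nonzero, by (B) and because $x-j\notin Q$. Put
\[
p_\pm=\mu_0(X_j\times\{\pm j\})\ge0,\qquad q=\mu_j(X_j\times\{j\}).
\]
By \eqref{mass}, $\mu_j(X_j\times\{-j\})=-q$. Let $a_\pm=(g(\pm\frac12-n))_{n\in\omega\Z}$. These vectors are nonzero by (i). Evaluating the identity of Lemma \ref{relation} on $X_j\times\{j\}$ and on $X_j\times\{-j\}$ gives
\[
p_+a_-+q\,a_+=0,\qquad p_-a_+-q\,a_-=0 .
\]
If $q\ne0$, then $p_\pm>0$ and $a_+=\kappa a_-$ with $\kappa=-p_+/q=q/p_-$. Thus $\kappa^2=-p_+/p_-<0$, contrary to (ii). So $q=0$, and therefore $p_\pm=0$. It follows that $\mu_0=0$, which contradicts \eqref{mass}.

\emph{Necessity.} Assume that the system is a frame. Lemma \ref{test} gives (i). Suppose that (ii) fails. Then $G(\frac12)=\kappa G(-\frac12)$, where $\kappa=ic\,e^{\pi\theta}$ for some $c=\pm1$ and $\theta\in\R$. With $\eta=0$, inequality \eqref{face} becomes
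\begin{equation}\label{mellin}
\|\psi_+\|_2^2+\|\psi_-\|_2^2\lesssim\int_0^\infty|\hat\psi_++\kappa\hat\psi_-|^2dt+\int_{-\infty}^0|\kappa\hat\psi_++\hat\psi_-|^2dt .
\end{equation}
For $0<\varepsilon<1$, put $z=\frac12+\varepsilon+i\theta$ and
\[
\hat\psi_+(t)=(1+it)^{-z},\qquad \hat\psi_-(t)=c\,(1-it)^{-z}.
\]
Then $\psi_\pm$ are multiples of $|s|^{z-1}e^{-2\pi|s|}\mathbf 1_{\R_\pm}(s)$, and $|\hat\psi_\pm(t)|\asymp(1+|t|)^{-1/2-\varepsilon}$. The left side of \eqref{mellin} is therefore comparable to $1/\varepsilon$.

The ratio $\hat\psi_+/\hat\psi_-$ equals $c\,e^{-2iz\arctan t}$. Up to an error $O(\varepsilon+(1+|t|)^{-1})$, this is $-\kappa$ for $t>0$ and $-1/\kappa$ for $t<0$. Hence the right side of \eqref{mellin} stays bounded as $\varepsilon\to0$, a contradiction.
\end{proof}

\begin{cor}\label{real}
Let $g\in L^2(\R)$ be nonzero and band-limited.
\begin{enumerate}
\item[(a)] If $g$ is real, then $\G(g,\omega,\Gamma_+)$ is a frame if and only if {\rm(i)} holds.
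\item[(b)] If $g$ is even or odd, Theorem \ref{main} holds for every sampling set.
\item[(c)] For each $R>0$, the system $\G(g,\omega,\Gamma_+)$ is a frame for all but finitely many $\omega\in(0,R]$.
\end{enumerate}
\end{cor}

\begin{proof}
For real $g$, condition (i) implies (ii). For even or odd $g$, we have $g_{-m,n,-u}=\pm g_{m,-n,u}$, so the signs in $\Gamma$ are irrelevant.

For (c), suppose first that (i) fails at $s$. Then $s$ is one of the finitely many zeros of $g$ in $I$, and $g(s-\omega)=0$. This leaves finitely many $\omega\le R$. Next consider the entire function
\[
\Delta(s,t)=g(\tfrac12-s)g(-\tfrac12-t)-g(\tfrac12-t)g(-\tfrac12-s).
\]
Distinct translates of $g$ are linearly independent, so $\Delta\not\equiv0$. Hence there are integers $a,b$ for which $\omega\mapsto\Delta(a\omega,b\omega)$ is a nonzero entire function. It vanishes whenever (ii) fails.
\end{proof}

\section{Examples}\label{sec6}

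\subsection{Windows Covered by the Main Theorem}

The experiments in \cite{CMMS} use $g(s)=\operatorname{sinc}(s/16)^4$ in the plane. This window is even, band-limited, and positive on $I$. It therefore generates a frame for every $\omega>0$ and every $\Gamma$.

The Gaussian $g(s)=e^{-\pi s^2}$ has the same property in every dimension. Its translates are multiples of $e^{-\pi s^2}e^{2\pi ns}$, and polynomials in $e^{2\pi\omega s}$ are dense in $C(I)$. Thus $W=\{0\}$, Theorem \ref{main} applies, and evenness again makes the signs in $\Gamma$ irrelevant.

Condition (ii) cannot be omitted. Let $\omega=2$ and
\[
g(s)=\e(\gamma s)\frac{\cos\pi s}{1-4s^2},\qquad\gamma\in\R .
\]
This band-limited window has no zero in $[-1,1]$, so (i) holds. It vanishes on $\Z+\frac12$ except at $\pm\frac12$, and $g(\frac12)=\e(\gamma)g(-\frac12)$. Hence $\G(g,2,\Gamma_+)$ is a frame exactly when $\gamma\notin\frac14+\frac12\Z$. Kadec's constant thus appears as a boundary obstruction. For $d=1$, this type of obstruction is classical in the theory of singular integral operators with piecewise continuous coefficients \cite{GK}.

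\subsection{A Window with Infinite Defect}

One might hope that (i) and (ii) characterize the frame property for all smooth windows. This is false.

\begin{prop}\label{counter}
For every $d\ge1$ and $\omega>\sqrt d$, there is $g\in C_c^\infty(\R)$ satisfying {\rm(i)} and {\rm(ii)} for which $\G(g,\omega,\Gamma_+)$ is not a frame.
\end{prop}

\begin{proof}
Let $g$ be supported in $(-\omega/2,\omega/2)$, with $g(s)=\e(s)$ on $I$. Conditions (i) and (ii) hold. If $d=1$, the constant function is orthogonal to the system.

If $d\ge2$, the right side of \eqref{face} with $\eta=1$ equals $\|b\hat\psi_++\hat\psi_-\|_2^2$, where $b(t)=\e(t/\sqrt{1+t^2})$. This symbol is continuous and nonvanishing on $\R\cup\{\infty\}$, and it has the same winding number as $((t-i)/(t+i))^2$. The index of a Wiener--Hopf operator with such a symbol depends only on the winding number \cite{GK}. So the operator $\psi\mapsto\mathbf 1_{\R_+}(b\hat\psi)^\vee$ on $L^2(\R_+)$ has index $2$. Choose $\psi_+\ne0$ in its kernel, and put $\psi_-=-(b\hat\psi_+)^\vee\in L^2(\R_-)$. Then \eqref{face} forces $A=0$.
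\end{proof}

\subsection{Summary and Conclusions}

The frame property is now characterized for band-limited windows on the standard sampling set, at every translation step. The smoothness required of a general window is also determined. Two questions remain. First, our lower frame bounds are not explicit. Second, we do not know whether (i) and (ii) are sufficient for every $g\in H^\alpha$ when $\omega$ is below a constant depending only on $d$. Theorem \ref{general} gives frames for a dense open set of such windows, and Proposition \ref{counter} shows that some restriction on $\omega$ would be needed.

\end{document}
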